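# A deterministic proof that successive row and column standardization converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshen and Rajaratnam stated that alternately standardizing the rows and columns of an $n\times k$ array, $n,k\ge3$, converges for almost every input to an array standardized in both directions. Their martingale proof was withdrawn, and its replacement has a gap. We give a complete proof with no probability. The algorithm is an ascent method, so it converges to a 2-cycle. Linear algebra shows that a 2-cycle with two different members is unstable, so almost no orbit converges to one.

## 1. The theorem and its history

To *standardize* a nonconstant vector, subtract its mean and divide by its standard deviation, computed with divisor equal to the length. Efron's algorithm starts from a real $n\times k$ matrix $X$ and alternately standardizes all rows and all columns, producing $X^{(1)},X^{(2)},\dots$. It may begin with either rows or columns.

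**Theorem.** Let $n,k\ge3$.

* **(a)** If $X^{(1)}$ and $X^{(2)}$ are defined, then all iterates are defined, and both $X^{(2m)}$ and $X^{(2m+1)}$ converge.
* **(b)** For Lebesgue-almost every $X$, the iterates are defined and the two limits coincide. Thus $X^{(m)}$ converges to a matrix whose rows and columns all have mean $0$ and standard deviation $1$.
* **(c)** If $n=k$, the two limits coincide whenever $X^{(2)}$ is defined and has rank $n-1$.

### Previous work

Part (b) is the main theorem of Olshen and Rajaratnam [5]. Earlier, ten Berge and Kiers [8] studied the related procedure that centers rows and rescales columns, and noted exceptional limits of rank one.

The proof in [5] relied on a backward martingale identity, which the authors later reported to be false [6, 7]. The replacement argument in [6, §4] infers that
$$(X_{ij}^{(2m)})^2-(X_{ij}^{(2m-1)})^2\to0$$
along a subsequence, because both terms converge and have expectation $1$. The sketch in [7] instead infers that a column's standard deviation tends to $1$, because subsequential limits exist and two limiting entries differ.

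Neither inference is valid. For
$$\varepsilon=(1,1,-1)^T,\qquad x=(1,1,-2)^T/\sqrt2,$$
the algorithm alternates forever between $\varepsilon x^T$ and $x\varepsilon^T$. The column standard deviations of $\varepsilon x^T$ are $2/3,\,2/3,\,4/3$. Randomly permuting rows and columns and choosing a random sign gives an exchangeable array that satisfies the premises of both inferences and violates their conclusions. This does not contradict (b), but a proof of (b) must explain why such cycles attract only a null set.

### What is new

To my knowledge, this is the first complete proof of (b), and the explicit statements (a) and (c) are new. The proof dispenses with the Gaussian model, exchangeability, conditional distributions, martingales and Skorokhod representation.

Section 2 alone proves convergence of the full row-and-column iteration for every admissible input, and all of (b) for square arrays. The general case of (b) also needs Proposition 3, a new statement in linear algebra. This supplies the step missing from [6, 7], and makes the complete proof longer than those incomplete arguments. Rates of convergence, discussed in [6], are not treated here.

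Beyond linear algebra and standard calculus on manifolds, we use one classical result, and only to prove (a).

**Łojasiewicz inequality** [4]. If $F$ is real analytic near $x_0\in\mathbb R^d$, there are $\theta\in(0,1)$ and $K>0$ such that $|F(x)-F(x_0)|^\theta\le K|\nabla F(x)|$ near $x_0$.

Our use of it follows Absil, Mahony and Andrews [1]. The strategy of avoiding unstable fixed points is that of Lee et al. [3], and Lemma 2 is the usual cone argument from stable manifold theory. Using a linear dependence to destabilize a configuration of unit vectors is an idea from Benedetto and Fickus [2].

## 2. The algorithm is an ascent method

Norms and inner products are Euclidean. We write $X_i$ for a row and $X^j$ for a column. A vector is *centered* if its entries sum to zero, and $H$ is the orthogonal projection onto centered vectors of the appropriate length.

Let $\mathcal R$ be the set of matrices with centered unit rows, and $\mathcal C$ the set with centered unit columns. Up to the factors $\sqrt k$ and $\sqrt n$, which do not affect later steps, the two standardizations are
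$$R(X)=S^{-1}XH,\qquad C(X)=HXT^{-1}.$$
Here $S$ and $T$ are diagonal, with entries $s_i=|X_iH|$ and $t_j=|HX^j|$.

The manifold $\mathcal R$ is a product of $n$ spheres of dimension $k-2\ge1$. Its members with a constant column form a closed set that is a finite union of submanifolds of codimension at least $n-1\ge2$. The complement $\mathcal R'$ is therefore open, connected and of full measure. Define $\mathcal C'$ likewise. Since $R$ and $C$ are submersions onto $\mathcal R$ and $\mathcal C$, the first two steps are defined for almost every $X$.

**Proof of (a).** By transposition, assume that we begin with rows. For $A\in\mathcal R'$ put
$$Z=HA,\qquad B=C(A),\qquad F(A)=\sum_j|HA^j|=\langle A,B\rangle .$$
Let $a$ be the average row of $A$. Then $n(1-|a|^2)=|Z|^2\ge F(A)^2/k$, so
$$|Z_i|=|A_i-a|\ge1-|a|\ge F(A)^2/(2nk).$$
The row $Z_i$ is centered and $t_j\le\sqrt n$. Hence $s_i=|B_iH|$ satisfies
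$$s_i|Z_i|\ge\langle B_i,Z_i\rangle=\sum_jZ_{ij}^2/t_j\ge|Z_i|^2/\sqrt n .$$
Therefore
$$s_i\ge F(A)^2/(2n^{3/2}k).\tag{1}$$
So $C$ maps $\mathcal R'$ into $\mathcal C'$. Symmetrically, $R$ maps $\mathcal C'$ into $\mathcal R'$, and all iterates are defined.

Put $\Phi=R\circ C$ and $A^+=\Phi(A)$. Cauchy–Schwarz gives $F(A^+)\ge\langle A^+,B\rangle$. Since $BH=SA^+$,
$$F(A^+)-F(A)\ge\langle A^+-A,B\rangle=\tfrac12\sum_is_i|A_i^+-A_i|^2.\tag{2}$$
The gradient of $F$ on $\mathcal R$ is the tangential part of $B$, which equals the tangential part of $S(A^+-A)$. As $s_i\le\sqrt k$,
$$|\nabla F(A)|\le\sqrt k\,|A^+-A|.\tag{3}$$

Along an orbit $A^{(m)}=\Phi^m(A)$, the values of $F$ increase to a limit $f$. By (1) and its transpose, all $s_i$ and $t_j$ stay bounded away from zero. So the limit points form a compact subset of $\mathcal R'$, on which $F=f$. Cover it by finitely many charts in which the Łojasiewicz inequality holds.

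Write $\epsilon_m=f-F(A^{(m)})$ and $d_m=|A^{(m+1)}-A^{(m)}|$. By (2) and (3), there are $\delta,K>0$ and $\theta\in(0,1)$ such that, for large $m$,
$$\epsilon_m-\epsilon_{m+1}\ge\delta d_m^2,\qquad \epsilon_m^\theta\le Kd_m .$$
If some $\epsilon_m$ vanishes, the orbit is eventually constant. Otherwise, by concavity,
$$\epsilon_m^{1-\theta}-\epsilon_{m+1}^{1-\theta}\ge(1-\theta)\epsilon_m^{-\theta}(\epsilon_m-\epsilon_{m+1})\ge(1-\theta)\delta\, d_m/K .$$
Thus $\sum d_m<\infty$, and both $A^{(m)}$ and $C(A^{(m)})$ converge. ∎

The limits form a *2-cycle*: a pair $(A,B)$ with $B=C(A)$ and $A=R(B)$. For any 2-cycle,
$$f=\langle A,B\rangle=\sum_is_i=\sum_jt_j\le\sqrt{nk}.$$
Equality holds exactly when $\sqrt k\,A=\sqrt n\,B$, that is, when the two limits in the Theorem coincide. Call a 2-cycle *bad* if $f<\sqrt{nk}$.

At any step, consider the positive definite operators
$$L=HT^{-1}H,\qquad M=HS^{-1}H$$
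on centered vectors. They satisfy $BH=(HA)L$ and $HA^+=M(BH)$.

**Proof of (c).** Take determinants on the space of centered vectors. The mean $\bar t$ of the $t_j$ is at most $f/n$ at every step. Cramer's rule and the AM–GM inequality give
$$\det L=\frac{\bar t}{\prod_jt_j}\ge\bar t^{\,1-n}\ge(n/f)^{n-1},$$
and the same bound holds for $\det M$. Since $HA^+=M(HA)L$, each iteration multiplies $|\det HA|$ by at least $(n/f)^{2n-2}$. This determinant is bounded, and it is initially nonzero by the rank hypothesis. Hence $f=n$. ∎

The rank hypothesis holds almost everywhere, because $\det HA$ is analytic on $\mathcal R$ and nonzero when $A$ is a multiple of $H$. So (b) is now proved for square arrays.

## 3. Almost no orbit converges to an unstable 2-cycle

Fix a 2-cycle. The tangent space $\mathcal T_A$ of $\mathcal R$ consists of the matrices $U$ with $U_i\perp\mathbf 1,A_i$ for every $i$. The tangent space $\mathcal T_B$ of $\mathcal C$ is described likewise by columns. With $P_A,P_B$ the orthogonal projections onto these spaces, the derivatives are
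$$DC\,U=(P_BU)T^{-1},\qquad DR\,V=S^{-1}P_AV .$$
These maps between $\mathcal T_A$ and $\mathcal T_B$ are adjoint for the norms
$$\|U\|_s^2=\sum_is_i|U_i|^2,\qquad\|V\|_t^2=\sum_jt_j|V^j|^2 .$$
So $D\Phi=(DC)^*DC$ is self-adjoint and positive semidefinite. Call the 2-cycle *unstable* if $D\Phi$ has an eigenvalue greater than $1$. If it is not unstable, then
$$\|DC\,U\|_t\le\|U\|_s,\qquad\|DR\,V\|_s\le\|V\|_t\qquad(U\in\mathcal T_A,\ V\in\mathcal T_B).\tag{4}$$

**Lemma 1.** If $n\ge k$, preimages of null sets under $\Phi:\mathcal R'\to\mathcal R'$ and $R:\mathcal C'\to\mathcal R'$ are null.

*Proof.* An analytic map on a connected manifold that is a submersion at one point is a submersion off a closed null set. So it suffices to find one 2-cycle at which $D\Phi$ is invertible.

There is a matrix of rank $k-1$ with centered rows of equal norm and centered columns of equal norm. For $n=k$, take $H$. For $n>k$, take the $N\times k$ matrix with entries
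$$\sum_{1\le h<k/2}\cos2\pi h(i/N+j/k).$$
If $k$ is odd, use $N=n$. If $k$ is even, use $N=n-2$ and append the two rows $\pm((-1)^j)_j$, scaled to the same norm as the others. The claimed properties follow from the orthogonality of the discrete Fourier basis.

Scale this matrix to get $A\in\mathcal R'$. Then $C(A)$ is a multiple of $A$, and $\Phi(A)=A$. Suppose $U\in\mathcal T_A$ and $DC\,U=0$, so that $U=\mathbf 1a^T+A\operatorname{diag}(\beta)$ for some vectors $a,\beta$. The columns of $A$ are centered, so $U\mathbf 1=0$ gives $a\perp\mathbf 1$ and $A\beta=0$. Hence $\beta=\beta_0\mathbf 1$. Now $U_i\perp A_i$ gives $Aa+\beta_0\mathbf 1=0$, so $\beta_0=0$ and $a=0$. Thus $DC$ is injective and $D\Phi$ is invertible. ∎

**Lemma 2.** If $(A,B)$ is unstable, then $A$ has a closed neighborhood $N$ such that the points whose $\Phi$-orbits stay in $N$ form a null set.

*Proof.* Work in a chart at $A$, with the norm $\|\cdot\|_s$. Let $V_+$ be the sum of the eigenspaces of $D\Phi(A)$ with eigenvalues greater than $1$, and let $1+4\eta$ be the least such eigenvalue. Choose a closed ball $N$ on which $\Phi-D\Phi(A)$ is $\eta$-Lipschitz.

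For $x,y\in N$, split $d=x-y$ and $d'=\Phi(x)-\Phi(y)$ along $V_+\oplus V_+^\perp$. If $\|d_-\|\le\|d_+\|$, then
$$\|d'_-\|\le(1+2\eta)\|d_+\|\le\|d'_+\| .$$
So the hypothesis is preserved and $\|d_+\|$ grows geometrically. Hence the closed set of points that stay in $N$ meets each translate of $V_+$ at most once. It is null by Fubini's theorem. ∎

**Proposition 3.** For $n,k\ge3$, every bad 2-cycle is unstable.

**Proof of (b), given Proposition 3.** Transpose if necessary so that $n\ge k$. Cover the first members of all bad 2-cycles by the interiors of countably many neighborhoods from Lemma 2. An orbit converging to a bad 2-cycle eventually stays in one of them. It therefore enters one of countably many null sets. By Lemma 1, the inputs for which this happens form a null set, whether we begin with rows or columns. Part (a) completes the proof. ∎

## 4. Proof of Proposition 3

Suppose that a bad 2-cycle satisfies (4). We do not assume $n\ge k$, so every statement below may also be used in transposed form.

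### 4.1. Coordinates

The matrices $Z=HA=BT$ and $W=BH=SA$ have centered rows and columns, and satisfy $W=ZL$ and $Z=MW$. So $Z$ maps the $\mu$-eigenspace of $L$ into the $1/\mu$-eigenspace of $M$.

Take a singular value decomposition on each eigenspace. This gives orthonormal eigenbases $(u_p)_{p<n}$ of $M$ and $(v_q)_{q<k}$ of $L$, with eigenvalues $\lambda_p$ and $\mu_q$, such that
$$Z=\sum_{q\le r}\sqrt{\pi_q/\mu_q}\;u_qv_q^T,\qquad W=\sum_{q\le r}\sqrt{\pi_q/\lambda_q}\;u_qv_q^T .$$
Here $r=\operatorname{rank}Z\ge1$, and $\lambda_q\mu_q=1$ and $\pi_q>0$ for $q\le r$. Put $\pi_q=0$ for $q>r$, and call $\pi_q$ the *weight* of $u_q$ and of $v_q$. The weights sum to $\langle Z,W\rangle=f$.

The mean eigenvalue of $L$ is $k^{-1}\sum_j1/t_j\ge k/f$. That of $M$ is likewise at least $n/f$. Since the 2-cycle is bad,
$$\lambda_{\max}\mu_{\max}>1.\tag{5}$$

The eigenvalue equation for $v_q$ says that, for some constant $c_q$,
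$$(1/t_j-\mu_q)\,v_q(j)=c_q\quad\text{for all }j.\tag{6}$$
Put $J=\{j:1/t_j=\mu_q\}$. There are two types of eigenvalue and eigenvector.

* **Local:** $J\ne\emptyset$. Then $c_q=0$, and the eigenspace consists of all centered vectors supported on $J$. Eigenvectors for other eigenvalues are constant on $J$.
* **Global:** $J=\emptyset$. Then $\mu_q$ is simple, and is a zero of $\mu\mapsto\sum_j(1/t_j-\mu)^{-1}$.

Every zero of that sum is an eigenvalue. So a global eigenvalue lies strictly between any two distinct values of $1/t_j$.

Suppose $1/z$ is a local eigenvalue of $M$, with support $I=\{i:s_i=z\}$. Put
$$w=\sum_{q\le r,\ \mu_q=z}\sqrt{\pi_q/z}\;u_qv_q^T,\qquad \Pi=\sum_{q\le r,\ \mu_q=z}\pi_q=z|w|^2 .$$
For $i\in I$ we have $A_i=W_i/z$, and the $u_q$ with other eigenvalues are constant on $I$. Hence
$$A_i=w_i+b,\qquad|w_i|^2=1-|b|^2\quad(i\in I),\qquad\sum_{i\in I}w_i=0,\tag{7}$$
where $b$ is independent of $i$ and orthogonal to every $w_i$.

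**Lemma 4.** If this local eigenvalue is $\lambda_{\max}$ and $|I|<n$, then $\Pi<(1-1/|I|)f$.

*Proof.* We have $|I|\ge2$ and $\Pi=z|I|(1-|b|^2)$. Also $s_i>z$ outside $I$, since otherwise $M$ would have a larger eigenvalue.

If $n\ge|I|+2$, then $\Pi/f<|I|/(|I|+2)\le1-1/|I|$.

Otherwise exactly one row lies outside $I$, with $s_i=s>z$. The columns of $SA$ are centered, so $z|I||b|=s$. Thus $f=z|I|(1+|b|)$ and $\Pi/f=1-|b|<1-1/|I|$. ∎

### 4.2. Two test perturbations

For $\Gamma=\sum\Gamma_{pq}u_pv_q^T$, call the vector $\operatorname{diag}(\Gamma LW^T)$ its *row defect*, and $\operatorname{diag}(Z^T\Gamma)$ its *column defect*.

**Lemma 5.** If both defects vanish, then $\sum\Gamma_{pq}^2\,\mu_q(1-\lambda_p\mu_q)\ge0$.

*Proof.* The hypotheses say that $V=\Gamma T^{-1}$ lies in $\mathcal T_B$ and that $VH=\Gamma L$ lies in $\mathcal T_A$. So $DR\,V=S^{-1}\Gamma L$. The sum equals $\|V\|_t^2-\|DR\,V\|_s^2$, and (4) applies. ∎

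Form a graph on the $v_q$ by joining $v_p$ to $v_q$ when
$$\mu_p<\mu_q,\qquad\pi_p>0,\qquad\pi_p\ge\pi_q .$$
When $\mu_p$ is simple, put
$$E(v_p)=2\pi_p+\sum_{q\ne p}\frac{\pi_p\mu_p-\pi_q\mu_q}{\mu_p-\mu_q}.$$
Define a graph on the $u_p$, and numbers $E(u_p)$, in the same way with $\lambda$ in place of $\mu$.

**Lemma 6.**

1. The graph is a forest, and every local vertex has at most one neighbor.
2. If $v_p$ is global, then $E(v_p)=0$.
3. If $\mu_p$ is simple and $v_p$ has a neighbor, then $E(v_p)\le0$.

*Proof.* Put $\nu_q=\pi_q/\mu_q$. Then
$$Z^TZ=\sum\nu_qv_qv_q^T,\qquad A^TSA=Z^TW=\sum\nu_q\mu_qv_qv_q^T.$$
Consider a common rotation of the rows: $U=A\Omega\in\mathcal T_A$, where $\Omega=\sum_{p<q}\Omega_{pq}(v_pv_q^T-v_qv_p^T)$. We have
$$\|U\|_s^2=\sum_{p<q}(\nu_p\mu_p+\nu_q\mu_q)\Omega_{pq}^2,$$
$$\|DC\,U\|_t^2=\sum_{p<q}(\nu_p\mu_q+\nu_q\mu_p)\Omega_{pq}^2-\sum_jt_j^{-3}(Z^TZ\Omega)_{jj}^2 .$$
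So (4) gives
$$\sum_{p<q}(\nu_p-\nu_q)(\mu_p-\mu_q)\Omega_{pq}^2+\sum_jt_j^{-3}\Big(\sum_{p<q}(\nu_p-\nu_q)\Omega_{pq}v_p(j)v_q(j)\Big)^2\ge0.\tag{8}$$

*Part 1.* On every edge, $(\nu_p-\nu_q)(\mu_p-\mu_q)<0$. By (8), the entrywise products $v_p\odot v_q$ belonging to the edges must therefore be linearly independent. By (6),
$$(\mu_p-\mu_q)\,v_p\odot v_q=c_qv_p-c_pv_q .$$
At a local vertex $v_p$, all these products are multiples of $v_p$, so there is at most one edge.

A circuit of length $\ell$ would give $\ell$ independent products in the span of its $\ell$ vertices. All are orthogonal to $\sum c_pv_p$, summed over the circuit. So this vector is zero, and then all the products vanish, a contradiction.

*Part 2.* Let $\mu=\mu_p$ be any simple eigenvalue, and $J=\{j:1/t_j=\mu\}$. For $q\ne p$ put
$$D_q=\frac{\nu_p-\nu_q}{\mu-\mu_q},\qquad\gamma_q=\frac{c_q}{\mu-\mu_q},$$
so that $v_q=\gamma_q$ on $J$. Put $g=\sum D_q\gamma_q^2$ and $h=1+\mu^3g$. We prove the identity
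$$E(v_p)=2|J|h/\mu,\tag{9}$$
which contains Part 2.

Choose a centered vector $\xi$ with $\xi_j=(1/t_j-\mu)^{-1}$ for $j\notin J$. This is possible for both types of eigenvalue. By (6),
$$(\mu_q-\mu)\,\xi_jv_q(j)=1_{\{j\notin J\}}v_q(j)-c_q\xi_j .$$
Summing over $j$ shows that $c_q\langle\xi,v_q\rangle=|J|\gamma_q^2$. Multiplying by $v_q(j)$ before summing then gives
$$(\mu_q-\mu)\sum_j\xi_jv_q(j)^2=1-2|J|\gamma_q^2 .$$
Now $t_j^2=\sum_q\nu_qv_q(j)^2$, while $\sum_qv_q(j)^2=1-1/k$ does not depend on $j$. Therefore
$$\sum_j\xi_jt_j^2=\sum_{q\ne p}(\nu_q-\nu_p)\sum_j\xi_jv_q(j)^2=\sum_{q\ne p}D_q-2|J|g .$$
On the other hand,
$$\sum_j\xi_jt_j^2=\sum_{j\notin J}\frac{t_j^2-\mu^{-2}}{1/t_j-\mu}=\frac{2|J|}{\mu^3}-\sum_j\Big(\frac{t_j^2}{\mu}+\frac{t_j}{\mu^2}\Big).$$
Equate these, and use $\sum t_j^2=\sum\nu_q$ and $\sum t_j=\sum\nu_q\mu_q$. The result is
$$\mu^2\sum_{q\ne p}D_q+\sum_q\nu_q(\mu+\mu_q)=2|J|h/\mu .$$
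The left side equals $E(v_p)$ term by term, proving (9).

*Part 3.* We may assume that $v_p$ is local. Apply (8) to
$$\Omega=\sum_{q\ne p}\omega_q\,\frac{v_pv_q^T-v_qv_p^T}{\mu-\mu_q}.$$
This shows that the quadratic form
$$Q(\omega)=\sum D_q\omega_q^2+\mu^3\Big(\sum D_q\gamma_q\omega_q\Big)^2$$
is positive semidefinite. Let $v_q$ be a neighbor of $v_p$, and $e_q$ the corresponding coordinate vector. Then $D_q<0$, and $Q(e_q)\ge0$ forces $\gamma_q\ne0$.

We have $Q(\gamma)=gh$, and the Gram determinant of $Q$ on $\gamma,e_q$ is $h(gD_q-D_q^2\gamma_q^2)$. If $h>0$, then $g\ge0$ and this determinant is negative, which is impossible. So $h\le0$, and (9) applies. ∎

### 4.3. The contradiction

**Step 1. The eigenvalues $\mu_1,\dots,\mu_r$ are distinct.**

Suppose that a value $z$ occurs twice. Then $1/z$ and $z$ are local eigenvalues of $M$ and $L$, with supports $I$ and $J$. The matrix $w$ has rank at least $2$, and by (7) it has no zero row in $I$.

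Let $N_M$ count the eigenvalues of $M$ above $1/z$, and $N_L$ those of $L$ above $z$, with multiplicity. We claim that
$$(|I|-1)N_L+(|J|-1)N_M\le\min(|I|,|J|)-1.\tag{10}$$

The left side is the dimension of the span $\mathcal G$ of those $u_pv_q^T$ for which either $\lambda_p=1/z$ and $\mu_q>z$, or $\lambda_p>1/z$ and $\mu_q=z$. Such a matrix has row defect $\mu_q\,u_p\odot Wv_q$. One factor is centered and supported on $I$, and the other is constant on $I$. So every row defect in $\mathcal G$ is centered and supported on $I$. Likewise, every column defect is centered and supported on $J$.

Let $\mathcal N$ be the span of the $u_pv_q^T$ with $\lambda_p=1/z$ and $\mu_q=z$. The defects of $\Gamma'\in\mathcal N$ are
$$z^2\operatorname{diag}(\Gamma'w^T)\in\mathbb R^I,\qquad\operatorname{diag}(w^T\Gamma')\in\mathbb R^J .$$
One is centered if and only if the other is. The row defects fill $\mathbb R^I$. Indeed, if $\sigma$ is orthogonal to all of them, then $\sigma_iw_i$ is independent of $i\in I$. This forces $\sigma=0$, since the $w_i$ are nonzero and not all parallel.

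We can therefore choose $\Gamma'\in\mathcal N$, depending linearly on $\Gamma\in\mathcal G$, so that $\Gamma+\Gamma'$ has zero row defect. Its column defect is centered and supported on $J$. By Lemma 5, it vanishes only if $\Gamma=0$. So $\dim\mathcal G\le|J|-1$, and transposition gives (10).

By (5) and symmetry, assume $N_L\ge1$. Then (10) forces
$$N_L=1,\qquad N_M=0,\qquad|I|\le|J| .$$
Let $\mu_p$ be the only eigenvalue of $L$ above $z$. It is global, since otherwise another eigenvalue would lie between them. Because $N_M=0$, every $v_q$ with $\mu_q<z$ has weight zero. Hence $f=\Pi+\pi_p$, and
$$0=E(v_p)=2\pi_p+\frac{(|J|-1)\pi_p\mu_p-\Pi z}{\mu_p-z}+\sum_{\mu_q<z}\frac{\pi_p\mu_p}{\mu_p-\mu_q}.$$
It follows that $\pi_p>0$ and $\Pi>(|J|-1)\pi_p$. The first inequality shows that $M$ has a second eigenvalue $1/\mu_p$, so $|I|<n$. The second gives $\Pi>(1-1/|J|)f\ge(1-1/|I|)f$. This contradicts Lemma 4.

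From now on, order the indices so that $\mu_1<\dots<\mu_r$.

**Step 2. If $q\le r$ and $\mu_q<\mu_{\max}$, then $\lambda_q$ is simple.**

Otherwise $\lambda_q$ is local with $|I|\ge3$. By Step 1 and (7), the rows in $I$ are $b\pm\alpha v_q^T$, with $\alpha\ne0$ and $b\perp v_q$. So two of them coincide, say $A_i=A_{i'}$.

Take $p$ with $\mu_p=\mu_{\max}$. Since $A_iv_q\ne0$, we can choose $v=v_p+\kappa v_q$ with $A_iLv=0$. Both defects of $\Gamma=(e_i-e_{i'})v^T$ vanish. But the sum in Lemma 5 is $2\mu_p(1-\mu_p/\mu_q)<0$, a contradiction.

**Step 3. We have $r\le2$.**

For $p<q\le r$, the vertices $v_p,v_q$ are joined if $\pi_p\ge\pi_q$, and $u_p,u_q$ are joined if $\pi_p\le\pi_q$. A vertex of weight zero is joined to every vertex of positive weight and smaller eigenvalue.

Let $1<p<r$. By Step 2 and its transpose, $\lambda_p$ and $\mu_p$ are simple. The weights $\pi_{p-1},\pi_p,\pi_{p+1}$ are not weakly monotone, because neither graph has a triangle.

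Suppose that $\pi_p$ is the smallest of the three. Then $v_p$ is joined to $v_{p-1}$ and $u_p$ to $u_{p+1}$, so $E(v_p)+E(u_p)\le0$. Every $v_q$ of weight zero has $\mu_q<\mu_p$, since otherwise it would form a triangle with $v_{p-1}$ and $v_p$. It therefore contributes a positive term to $E(v_p)$. The same holds for $E(u_p)$. Each remaining $q\le r$, $q\ne p$, contributes
$$\frac{\pi_p\mu_p-\pi_q\mu_q}{\mu_p-\mu_q}+\frac{\pi_p/\mu_p-\pi_q/\mu_q}{1/\mu_p-1/\mu_q}=\pi_p+\pi_q>0 .$$
So $E(v_p)+E(u_p)>0$, a contradiction.

Thus every interior weight exceeds both adjacent weights, and $r\le3$.

If $r=3$, transpose if necessary so that $\pi_2>\pi_1\ge\pi_3$. Then $v_3$ is joined to $v_1$ and $v_2$, so it is global, and
$$E(v_2)\le0=E(v_3).$$
Every $v_q$ of weight zero has $\mu_q<\mu_2$, since otherwise $v_1,v_q,v_2,v_3$ would form a circuit. The sums $E(v_2)$ and $E(v_3)$ share the term for the pair $\{2,3\}$. Their other terms, for $p=2,3$, are
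$$2\pi_p,\qquad\pi_1+\mu_p\frac{\pi_p-\pi_1}{\mu_p-\mu_1},\qquad\pi_p\frac{\mu_p}{\mu_p-\mu_q}\quad(q>3).$$
Each is strictly larger for $p=2$ than for $p=3$. So $E(v_2)>E(v_3)$, a contradiction.

**Step 4. The case $r\le2$ is impossible.**

Among the basis vectors with eigenvalue $\lambda_{\max}$, choose $u$ of largest weight. Choose $v$ likewise for $\mu_{\max}$. By transposition, assume that the weight of $u$ is at least that of $v$.

If both weights were zero, both defects of $uv^T$ would vanish, and Lemma 5 would contradict (5). So $u=u_1$. By (5) and Step 2, $\lambda_1$ is simple.

If $r=2$, then $v=v_2$. For otherwise $\mu_{\max}>\mu_2$, so $v$ has weight zero and is joined to $v_1$ and $v_2$. Then $v$ is global but has $E(v)<0$, contrary to Lemma 6.

Thus, whether $r$ is $1$ or $2$, the weight $\pi_1$ is the largest and $\pi_1\ge f/2$. Every term of $E(u_1)$ is then positive, so $u_1$ is local. As $\lambda_1$ is simple, its support has size $|I|=2<n$. Lemma 4 gives $\pi_1<f/2$, a contradiction.

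This proves Proposition 3, and with it the Theorem. ∎
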